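# Distortion of normal subgroups of hyperbolic groups via Dehn's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani and Riley proved that if $T(n)\ge n$ is the time function of a Turing machine and $T^3$ is superadditive, then $2^{T(n)^3}$ is the distortion function of a finitely generated normal subgroup of a hyperbolic group. The main work in their proof is a lower bound on distortion, obtained by analysing corridors in van Kampen diagrams over Wise's version of the Rips construction. We replace that analysis by one short lemma, which rests on the observation that Dehn's algorithm does not increase an exponentially weighted length. The resulting bounds hold for every finitely generated normal subgroup of infinite index in every hyperbolic group.

## 1. Introduction

### Definitions

Write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some integer $C>0$ and all $n$. Write $f\simeq g$ if $f\preceq g$ and $g\preceq f$. A function $\phi$ is *superadditive* if $\phi(i+j)\ge\phi(i)+\phi(j)$ for all $i,j$.

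If $N\le G$ have finite generating sets $X$ and $S$ respectively, the *distortion* of $N$ in $G$ is
$$\operatorname{Dist}_N^G(n)=\max\{\,|h|_X : h\in N,\ |h|_S\le n\,\}.$$
Up to $\simeq$, it does not depend on the generating sets.

Fix a finite presentation of a group $Q$. The *area* of a van Kampen diagram is its number of faces. Its *diameter* is the greatest distance, in its 1-skeleton, from a vertex to the base vertex. For a word $w$ that equals $1$ in $Q$, let $\operatorname{Diam}(w)$ be the least diameter of a diagram for $w$. Let $\operatorname{Diam}_Q(n)$ be the maximum of $\operatorname{Diam}(w)$ over such words of length at most $n$.

Non-decreasing functions $f,g$ form an *area-diameter pair* if every such word of length at most $n$ has a diagram with area at most $f(n)$ and diameter at most $g(n)$.

### Results

**Theorem A** (Dani–Riley [DR2, Theorems 1.1 and 1.2]). *Let $\phi$ be one of the following functions.*

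1. *$\phi(n)=T(n)^3$, where $T(n)\ge n$ is the time function of a not necessarily deterministic Turing machine and $T^3$ is superadditive.*
2. *$\phi(n)=n^\beta$, where $\beta\ge3$ and, for some $C>0$ and all $j$, the first $j$ digits of $\beta$ can be computed in time at most $C2^{2^{Cj}}$.*

*Then there are a hyperbolic group $G$ and a finitely generated normal subgroup $N$ of $G$ with $\operatorname{Dist}_N^G(n)\simeq 2^{\phi(n)}$.*

**Theorem B.** *Let $1\to N\to G\to Q\to1$ be any exact sequence with $G$ hyperbolic, $N$ finitely generated and $Q$ infinite. Fix any finite presentation of $Q$ and an area-diameter pair $(f,g)$ for it. Then there are $K_1,K_2>1$ such that*
$$K_1^{\operatorname{Diam}_Q(n)-\lfloor n/2\rfloor}\ \preceq\ \operatorname{Dist}_N^G(n)\ \preceq\ (f(n)+n)\,K_2^{g(n)}.$$

### Previous work

It has long been known that the Rips construction [R], applied to a group with unsolvable word problem, gives a subgroup of a hyperbolic group whose distortion has no recursive upper bound [Gr, §3]. In [DR1], Dani and Riley realized $2^{n^{p/q}}$, for all integers $p>q>0$, as the distortion of a free subgroup of a hyperbolic group.

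In [DR2, Theorem 1.3] they proved Theorem B for the sequences given by Wise's HNN version [W] of the Rips construction. They deduced Theorem A by taking $Q$ to be a group constructed by Sapir, Birget and Rips [SBR]. To my knowledge, theirs is the only previous proof.

Their lower bound [DR2, Sections 3 and 5] uses small-cancellation estimates to obtain an HNN structure, to exclude annuli, and to limit how corridors touch themselves and one another. It then constructs a binary tree of nested corridors and collapses a diagram over $G$ to a diagram over $Q$.

### What is new

The proof of the lower bound is new. All the steps just listed are replaced by Lemma 2, an induction on the length of a path in a coset graph. It uses no diagrams over $G$, no small-cancellation estimates and no HNN structure. The only consequence of hyperbolicity that it needs is Dehn's algorithm. This also gives the greater generality of Theorem B.

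The upper bound is the short argument of [DR2, Section 4], which we reproduce. The passage to Theorem A uses the same two outside ingredients as [DR2], namely the groups of [SBR] and a Rips construction. Here Rips's original construction suffices. No result of [DR1] or [DR2] is assumed.

Some of the ideas have precedents. The geometric phenomenon behind the lower bound is that loops in hyperbolic groups have fillings of logarithmic radius (see Gersten and Short [GS]), although we do not use that result. The subgroups $H_k$ below are familiar from the double exponential theorem of Cohen and Gersten [C, Ge]. Weighting paths in a hyperbolic space by a slowly varying exponential density is in the spirit of Bonk, Heinonen and Koskela [BHK].

## 2. Set-up

Throughout Sections 2–4, $1\to N\to G\to Q\to 1$ is exact, $G$ is hyperbolic, and $N$ has a finite generating set $X$. We fix a finite presentation $Q=\langle A\mid R\rangle$ with an area-diameter pair $(f,g)$.

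Lift each letter of $A$ to $G$. Then $S=A\sqcup X$ generates $G$. Let $D(n)$ be the distortion function with respect to $X$ and $S$. Words may contain inverse letters and need not be reduced. For a word $z$ on $S$, let $\bar z$ be the word on $A$ obtained by deleting all letters in $X^{\pm1}$. Then $z$ represents an element of $N$ if and only if $\bar z=1$ in $Q$.

Let $F$ be the free group on $A$. For each integer $k\ge0$, define the subgroup
$$H_k=\langle\, uru^{-1} : r\in R,\ u\in F,\ |u|\le k\,\rangle\ \le\ F.$$
These subgroups increase with $k$, their union is the kernel of $F\to Q$, and $uH_ku^{-1}\subseteq H_{k+|u|}$ for all $u\in F$.

We use hyperbolicity in the following standard form, which holds for any finite generating set [BH, Theorem III.Γ.2.6 and its proof].

**Dehn's algorithm.** *There is an integer $c\ge1$ such that every non-empty word on $S$ that equals $1$ in $G$ has a subword $p$, with $|p|\le c$, that equals a strictly shorter word $q$ in $G$.*

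There are only finitely many pairs of words $p,q$ with $|q|<|p|\le c$ and $p=q$ in $G$. For each of them, $\bar p\,\bar q^{-1}=1$ in $Q$. So we can fix an integer $m\ge 0$ such that
$$\bar p\,\bar q^{-1}\in H_m\ \text{ for all these pairs},\qquad |r|\le m\ \text{ for all } r\in R .$$

The first lemma is the usual translation between diagrams and products of conjugates. It is van Kampen's lemma [LS, Section V.1] with distances recorded.

**Lemma 1.** *Let $w$ be a word on $A$ with $|w|\le n$ and $w=1$ in $Q$.*

*(a) The word $w$ is freely equal to a product of at most $f(n)$ words $ur^{\pm1}u^{-1}$ with $r\in R$ and $|u|\le g(n)$.*

*(b) If $w\in H_k$ and $k\ge n/2$, then $\operatorname{Diam}(w)\le k+m$.*

*Proof.* (a) Take a diagram for $w$ with area at most $f(n)$ and diameter at most $g(n)$. Cut it open along a geodesic spanning tree rooted at the base vertex. This gives one factor $ur^{\pm1}u^{-1}$ for each face, where $u$ labels a path in the tree starting at the root.

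(b) Write $w$ in $F$ as a product of words $ur^{\pm1}u^{-1}$ with $|u|\le k$. Form the corresponding wedge of lollipops. All its vertices are within $k+m$ of the base vertex.

Van Kampen's construction freely reduces the boundary label. Each step either folds two adjacent boundary edges together or discards a part of the diagram attached to the rest at a single vertex. Neither move increases the distance from a surviving vertex to the base vertex.

Finally, if $w$ is not reduced, attach trees to make the boundary label equal to $w$. The new vertices lie on the boundary circuit, so they are within $n/2\le k$ of the base vertex. ∎

## 3. The lower bound

Define $\lambda>1$ by
$$\lambda^{2c}=1+1/c .$$

Given an integer $k\ge0$, put $H=H_{k+m}$. Let $\Gamma_k$ be the graph whose vertices are the cosets $Hu$ with $u\in F$, and which has an edge labelled $s$ from $Hu$ to $Hu\bar s$ for each $s\in S$. In particular, **the edges labelled by $X$ are loops**. A word $z$ on $S$ labels a unique path starting at $Hu$, and this path ends at $Hu\bar z$.

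Let $d(y)$ be the distance from a vertex $y$ to the base vertex $H$. Equivalently, $d(y)$ is the least $|u|$ with $y=Hu$. The *weight* of a path with successive vertices $y_0,\dots,y_\ell$ is
$$\lambda^{d(y_0)}+\dots+\lambda^{d(y_{\ell-1})}.$$
Weight is additive under concatenation of paths.

**Lemma 2.** *If a path in $\Gamma_k$ has weight at most $\lambda^k$ and its label equals $1$ in $G$, then the path is closed.*

*Proof.* We induct on the length of the path, the case of length $0$ being trivial. Otherwise, Dehn's algorithm gives a subpath whose label $p$ equals a word $q$ in $G$, where $|q|<|p|\le c$. Let $y$ be the initial vertex of this subpath. We compare the two paths from $y$ labelled $p$ and $q$.

*They have the same endpoint.* The number $\lambda^{d(y)}$ is a term in the weight of the given path, so $d(y)\le k$. Write $y=Hu$ with $|u|\le k$. Then
$$u\,\bar p\,\bar q^{-1}u^{-1}\in uH_mu^{-1}\subseteq H,$$
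so $Hu\bar p=Hu\bar q$.

*The $q$-path weighs no more than the $p$-path.* Both stay within distance $c$ of $y$, and $|q|(1+1/c)\le|q|+1\le|p|$. Hence
$$\operatorname{weight}(q\text{-path})\le |q|\,\lambda^{d(y)+c}=|q|\Big(1+\frac1c\Big)\lambda^{d(y)-c}\le|p|\,\lambda^{d(y)-c}\le\operatorname{weight}(p\text{-path}).$$

Replacing the $p$-path by the $q$-path therefore gives a shorter path with the same endpoints as the original. Its weight is at most $\lambda^k$ and its label equals $1$ in $G$. By induction, the two endpoints coincide. ∎

**Proof of the lower bound in Theorem B.** Let $n\ge1$ and put
$$k=\lceil n/2\rceil+\big\lceil\log_\lambda(D(n)+n)\big\rceil .$$
Let $w$ be a word on $A$ with $|w|\le n$ and $w=1$ in $Q$. In $G$ it represents an element of $N$, so it equals a word $v$ on $X$ with $|v|\le D(n)$. Split $w$ as $w_1w_2$ with $|w_1|,|w_2|\le\lceil n/2\rceil$. Then $w_1^{-1}v\,w_2^{-1}=1$ in $G$.

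Consider the path in $\Gamma_k$ that starts at $Hw_1$ and has label $w_1^{-1}v\,w_2^{-1}$. It travels to the base vertex $H$, stays there while reading $v$, and then travels to $Hw_2^{-1}$. It has at most $D(n)+n$ edges, and all its vertices are within $\lceil n/2\rceil$ of $H$. So its weight is at most
$$(D(n)+n)\,\lambda^{\lceil n/2\rceil}\le\lambda^k .$$

By Lemma 2, $Hw_1=Hw_2^{-1}$. That is, $w\in H=H_{k+m}$. Lemma 1(b) now gives $\operatorname{Diam}(w)\le k+2m$. Taking the maximum over $w$, we obtain
$$\operatorname{Diam}_Q(n)-\lfloor n/2\rfloor\ \le\ \log_\lambda\big(D(n)+n\big)+2m+2. \tag{1}$$
Exponentiating gives the lower bound with $K_1=\lambda$. ∎

## 4. The upper bound

In $G$, the words $r\in R$ and the words $a^{\pm1}xa^{\mp1}$, for $a\in A$ and $x\in X$, represent finitely many elements of $N$. Choose $K\ge2$ bounding their $X$-lengths. By induction on $|u|$,
$$|uhu^{-1}|_X\le K^{|u|}\,|h|_X$$
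for every $h\in N$ and every word $u$ on $A$.

Let $z$ be a word on $S$ of length at most $n$ that represents an element of $N$. Let $x_1,\dots,x_\ell$ be its letters from $X^{\pm1}$, in order. Then $z$ is freely equal to
$$(u_1x_1u_1^{-1})\cdots(u_\ell x_\ell u_\ell^{-1})\,\bar z$$
for suitable prefixes $u_i$ of $\bar z$. Each of the first $\ell\le n$ factors has $X$-length at most $K^n$. By Lemma 1(a), the last factor has $X$-length at most $f(n)K^{g(n)+1}$. Therefore
$$D(n)\ \le\ nK^n+f(n)K^{g(n)+1}. \tag{2}$$

Now suppose that $Q$ is infinite. Then some word $u$ of length $\lfloor n/2\rfloor$ is geodesic in $Q$. Every diagram for $uu^{-1}$ has diameter at least $|u|$, since its 1-skeleton maps to the Cayley graph of $Q$. Thus $n\le2g(n)+1$, and (2) gives
$$D(n)\le K\,(f(n)+n)\,K^{2g(n)}.$$
This is the upper bound with $K_2=K^2$, and Theorem B is proved. ∎

## 5. Proof of Theorem A

We quote two published constructions.

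**Rips** [R]. *For every finitely presented group $Q$ there is an exact sequence $1\to N\to G\to Q\to1$ in which $N$ is generated by two elements and $G$ is a finitely presented $C'(1/6)$ group, and hence hyperbolic.*

**Sapir–Birget–Rips** [SBR, Theorem 1.3, Corollary 1.4 and Proposition 11.1]. *Suppose that either*

- *$T(n)\ge n$ is the time function of a not necessarily deterministic Turing machine and $T^4$ is superadditive, or*
- *$T(n)=n^{\alpha/4}$, where $\alpha\ge4$ and, for some $C>0$ and all $j$, the first $j$ digits of $\alpha$ can be computed in time at most $C2^{2^{Cj}}$.*

*Then there is a finitely presented group $Q$ with $\operatorname{Diam}_Q\simeq T^3$ that has an area-diameter pair $\big(C'T(C'n)^4,\ C'T(C'n)^3\big)$ for some integer $C'\ge1$.*

Proposition 11.1 of [SBR] is the statement that a single diagram satisfies both bounds. The groups in the second case come from the same construction, applied to a machine whose time function is equivalent to $n^{\alpha/4}$.

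**The groups.** Let $\phi$ be as in Theorem A. In case 1, $T^4$ is superadditive, because time functions are non-decreasing and so
$$T(i+j)^4\ge T(i+j)\big(T(i)^3+T(j)^3\big)\ge T(i)^4+T(j)^4 .$$
In case 2, put $\alpha=4\beta/3$. It inherits the computability hypothesis from $\beta$, since $\lfloor10^j\alpha\rfloor=\big\lfloor\lfloor10^{j+2}\beta\rfloor/75\big\rfloor$.

In both cases we obtain a finitely presented group $Q$ with $\operatorname{Diam}_Q\simeq\phi$ and with area-diameter pair
$$f(n)=C'\phi(C'n)^{4/3},\qquad g(n)=C'\phi(C'n).$$
Apply the Rips construction to $Q$ to obtain $G$ and $N$.

**The estimate.** The function $\phi$ is non-decreasing and satisfies $\phi(n)\ge n^3$. By superadditivity, $j\phi(n)\le\phi(jn)$ for all positive integers $j$.

For $n\ge1$, put $L(n)=\log_2(D(n)+n)$, a non-decreasing function. There is an integer $B\ge1$ such that, for all $n\ge1$,
$$L(n)\le B\,\phi(Bn)\qquad\text{and}\qquad\phi(n)\le B\,L(Bn)+Bn .$$
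The first inequality follows by taking logarithms in (2) and using $n\le\phi(n)$. The second follows from $\phi\preceq\operatorname{Diam}_Q$ and (1).

The first inequality gives $L(n)\le\phi(B^2n)$. Hence $D(n)\le2^{\phi(B^2n)}$, and so $D\preceq2^\phi$.

The second inequality, applied at $2Bn$, gives
$$2B\,\phi(n)\le\phi(2Bn)\le B\,L(2B^2n)+2B^2n .$$
For large $n$ we have $\phi(n)\ge n^3\ge2Bn$, and so
$$L(2B^2n)\ge2\phi(n)-2Bn\ge\phi(n).$$
That is, $2^{\phi(n)}\le D(2B^2n)+2B^2n$ for all large $n$. Hence $2^\phi\preceq D$, and Theorem A is proved. ∎

**Remark.** The proof uses nothing about the Rips construction except that $G$ is hyperbolic and $N$ is finitely generated. Rips's original version gives Theorem A with a two-generator subgroup $N$. Wise's version gives it for exactly the groups considered in [DR2].
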